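\documentclass[prd,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{enumerate}
\usepackage[hyperfootnotes=false]{hyperref}

\newcommand{\MeV}{\,\text{MeV}}
\newcommand{\GeV}{\,\text{GeV}}
\newcommand{\TeV}{\,\text{TeV}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks[1]

\begin{document}

\title{The Fermi constant from muon decay in the presence of arbitrary four-lepton operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Besides the two flavor-conserving amplitudes, sixteen lepton-flavor-violating ones can contribute to the muon lifetime, and hence to the Fermi constant $G_F$. They have been excluded as a source of visible shifts by testing one operator of the Standard Model effective field theory at a time. We treat arbitrary linear combinations of dimension-6 four-lepton operators. Fourteen of the amplitudes together shift $G_F$ by less than $1.7\times10^{-4}$, provided that different logarithms in $\mu\to e$ conversion do not cancel each other. The exclusion fails for the other two. One is a known blind direction of muonium oscillations. The other, $\mu\to e\nu_\mu\bar\nu_\tau$, also escapes $\tau$ decays, lepton-universality tests, and matter effects. We bound it with the value $G_F^\text{EW}=1.16660(38)\times10^{-5}\GeV^{-2}$, which we extract from the 2026 electroweak fit and which agrees with muon decay. Finally, we show that tree-level exchange of a single multiplet cannot make either exception relevant, whatever its flavor couplings.
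\end{abstract}

\maketitle

\section{Introduction}

The muon lifetime fixes the strength of the weak interaction as~\cite{MuLan,Eberhart}
\begin{equation}
G_F^\mu=1.1663786(6)\times10^{-5}\GeV^{-2}.
\end{equation}
Since the neutrinos go undetected, this number absorbs every decay $\mu\to e\nu_i\bar\nu_j$ that physics beyond the Standard Model (SM) may induce. Marciano proposed to search for such effects by determining $G_F$ elsewhere~\cite{Marciano}. Crivellin, Hoferichter, and Manzari~\cite{CHM} carried out this program with the global electroweak (EW) fit and with CKM unitarity. They found values $2\sigma$ above and $3\sigma$ below $G_F^\mu$. They also concluded that, among the four-fermion operators of SM effective field theory (SMEFT), only the one with the flavor structure of the SM amplitude can shift $G_F^\mu$ appreciably.

That conclusion was reached for one operator at a time, while a model generates combinations of them. One combination of left-handed operators is known to contain no vertex with four charged leptons~\cite{Antusch,Gavela}. Its flavor-conserving part has been applied to the CKM unitarity deficit~\cite{CKMP}. Loop constraints on neutrino operators were studied in Refs.~\cite{BiggioLoop,DG}, and tree-level limits on simultaneous charged-lepton operators in Ref.~\cite{FMN}. Heeck and Sokhashvili pointed out a direction that is missed by muonium oscillations but enters the muon lifetime~\cite{HS}. Without assuming $SU(2)_L$ invariance, each flavor-violating amplitude in muon decay is limited to $0.025$--$0.030$ of the SM one~\cite{Biggio}. The sum of their squares could then be as large as the sensitivity of the independent $G_F$ determinations.

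In the first part of this Letter we update these determinations. In the second part we classify all sixteen flavor-violating amplitudes with every four-lepton operator present at once. Exactly two remain relevant for $G_F$, the one of Ref.~\cite{HS} and a second one whose role has, to our knowledge, not been noticed. The result is Eq.~\eqref{main}.

\section{Determinations of $\boldsymbol{G_F}$}

Write $G_F=G_F^\mu(1+x)$. The SM predictions for EW observables are parametrized at fixed $G_F$~\cite{ACFW,DFGRU}, but their $G_F$ dependence follows from dimensional analysis. For an observable $O$ of mass dimension $d$, at fixed $\alpha$, $\Delta\alpha$, and $\alpha_s(M_Z)$,
\begin{equation}
\label{Euler}
D\equiv\frac{\partial O}{\partial\ln G_F}
=\frac12\bigg[\sum_{M=M_Z,m_t,M_H}\frac{\partial O}{\partial\ln M}-d\,O\bigg].
\end{equation}
This holds at every loop order, up to light-fermion mass effects. Table~\ref{tabEW} gives $D$ for the three observables that carry nearly all the sensitivity. We take the measurements, the parameter uncertainties, and the theory uncertainties from the recent Gfitter analysis~\cite{Gfitter}. The value of $\sin^2\theta_\text{eff}$ is the average of $0.23150(16)$ from LEP and SLD and $0.23149(21)$ from hadron colliders.

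\begin{table}[t]
\centering
\begin{tabular}{lrrr}
\hline\hline
 & $M_W$ [GeV] & $\sin^2\theta_\text{eff}$ & $\Gamma_Z$ [GeV]\\
\hline
measured & $80.3625(77)$ & $0.231496(127)$ & $2.4955(23)$\\
SM fit & $80.3584$ & $0.231494$ & $2.4945$\\
$\partial/\partial\ln M_Z$ & $114.9$ & $-0.656$ & $9.27$\\
$\partial/\partial\ln m_t$ & $1.03$ & $-0.005$ & $0.04$\\
$\partial/\partial\ln M_H$ & $-0.06$ & $0.0005$ & $0.00$\\
$D$ & $17.76$ & $-0.330$ & $3.41$\\
\hline
residual $r_i$ & $2.31$ & $-0.06$ & $2.93$\\
experiment $\sigma_i$ & $4.34$ & $3.86$ & $6.75$\\
higher orders & $2.25$ & $1.30$ & $1.17$\\
$\Delta\alpha_\text{had}$ ($10^{-4}$) & $-1.02$ & $-1.06$ & $-0.28$\\
$m_t$ ($0.6\GeV$) & $2.02$ & $0.55$ & $0.40$\\
$M_Z$ ($2\MeV$) & $1.42$ & $0.44$ & $0.60$\\
$\alpha_s$ ($0.0009$) & $-0.34$ & $-0.09$ & $1.31$\\
\hline\hline
\end{tabular}
\caption{Input for $G_F^\text{EW}$. Entries in the lower block are divided by $D$ and given in units of $10^{-4}$. The last four rows are correlated among the observables.\label{tabEW}}
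\end{table}

No new fit is required. Let $y$ be the deviations of the data from the predictions at central parameter values, divided by $D$. Let $b_k$ be the shifts caused by a $1\sigma$ change of the $k$th parameter or theory uncertainty. The total covariance is $V=V_0+\sum_kb_kb_k^T$, with $V_0=\text{diag}(\sigma_i^2)$. At the minimum of the SM fit, with residuals $r$, the $k$th pull equals $b_k^TV_0^{-1}r$. Therefore $y=VV_0^{-1}r$, and the least-squares estimate of $x$ is
\begin{equation}
x=\sigma_x^2\sum_i\frac{r_i}{\sigma_i^2},\qquad
\sigma_x^{-2}=\sum_{ij}(V^{-1})_{ij}.
\end{equation}
From Table~\ref{tabEW},
\begin{equation}
V=\begin{pmatrix}31.2&2.85&1.50\\2.85&18.2&0.66\\1.50&0.66&49.2\end{pmatrix}\times10^{-8},
\end{equation}
so that $x=1.9(3.2)\times10^{-4}$ and
\begin{equation}
\label{GEW}
G_F^\text{EW}=1.16660(38)\times10^{-5}\GeV^{-2}.
\end{equation}
The most important omitted observable, $R_\ell^0$, would move $x$ by $0.2\times10^{-4}$. The new $3\MeV$ correction to $M_W$~\cite{DFGU}, not included in Ref.~\cite{Gfitter}, would move it by $0.5\times10^{-4}$. As a check, raising $G_F$ acts on $M_W$ and $\sin^2\theta_\text{eff}$ almost like lowering $\Delta\alpha_\text{had}$. The indirect value of the latter in Ref.~\cite{Gfitter} lies $1.9(3.4)\times10^{-4}$ below the input, in agreement with our $x$.

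For CKM unitarity, $|V_{ud}|=0.97367(32)$ and $|V_{us}|=0.22431(85)$~\cite{PDG} give a first-row deficit of $1.64(73)\times10^{-3}$, or
\begin{equation}
\label{GCKM}
G_F^\text{CKM}=1.16542(43)\times10^{-5}\GeV^{-2}.
\end{equation}
The uncertainty in Eq.~\eqref{GEW} is about the same as in Ref.~\cite{CHM}, and is now smaller than that in Eq.~\eqref{GCKM}. The distance between $G_F^\text{EW}$ and $G_F^\mu$ has dropped from $2\sigma$ to $0.6\sigma$. For contributions that can only increase the muon decay rate, the prescription of Ref.~\cite{FC} yields
\begin{equation}
\label{FCbound}
\big(G_F^\mu/G_F\big)^2-1<7.0\times10^{-4}.
\end{equation}
All limits in this Letter are at $90\%$ confidence level.

\section{SMEFT analysis}

At a scale $\Lambda\geq1\TeV$ we allow arbitrary coefficients for all dimension-6 four-lepton operators~\cite{Warsaw},
\begin{align}
Q_{\ell\ell}^{prst}&=(\bar\ell_p\gamma^\mu\ell_r)(\bar\ell_s\gamma_\mu\ell_t),\notag\\
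Q_{\ell e}^{prst}&=(\bar\ell_p\gamma^\mu\ell_r)(\bar e_s\gamma_\mu e_t),\notag\\
Q_{ee}^{prst}&=(\bar e_p\gamma^\mu e_r)(\bar e_s\gamma_\mu e_t).
\end{align}
The Lagrangian contains the sum over all flavor indices, with $C_{\ell\ell}^{prst}=C_{\ell\ell}^{stpr}$. Other operators arise only through running. We proceed in the following order:
\begin{enumerate}[A.]
\item decomposition of the amplitudes in $\mu\to e\nu\nu$,
\item channels constrained at tree level,
\item channels constrained through loops,
\item the directions that remain,
\item models with a single mediator.
\end{enumerate}

\subsection{Four-lepton operators in $\boldsymbol{\mu\to e\nu\nu}$}

The Fierz identity for doublets reads
\begin{equation}
\label{Fierz}
Q_{\ell\ell}^{ptsr}=\tfrac12Q_{\ell\ell}^{prst}+\tfrac12(\bar\ell_p\gamma^\mu\tau^I\ell_r)(\bar\ell_s\gamma_\mu\tau^I\ell_t).
\end{equation}
Thus $Q_{\ell\ell}^{ptsr}$ and $Q_{\ell\ell}^{prst}$, which are identified in Ref.~\cite{CHM}, agree in their four-charged-lepton components but differ in those that mediate muon decay. We write $C_{\ell\ell}=S+A$, with $S$ symmetric and $A$ antisymmetric under $r\leftrightarrow t$. The vertices with four charged leptons determine $S$, $C_{\ell e}$, and $C_{ee}$ completely, and do not depend on $A$.

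Muon decay is described by
\begin{align}
{\cal L}=-2\sqrt2G_F\sum_{ij}&(\bar\nu_i\gamma^\mu P_L\nu_j)\,\bar e\gamma_\mu\big[(\delta_{i2}\delta_{j1}+\eps^L_{ij})P_L\notag\\
&+\eps^R_{ij}P_R\big]\mu+\text{h.c.}
\end{align}
With $v^{-2}=\sqrt2G_F$, the coefficients are
\begin{align}
\eps^L_{ij}&=s_{ij}+a_{ij},&\eps^R_{ij}&=-\tfrac12v^2C_{\ell e}^{ij12},\notag\\
s_{ij}&=-v^2S^{ij12},&a_{ij}&=-v^2A^{ij12}.
\end{align}
Neglecting $m_e$, the lifetime gives
\begin{equation}
\label{lifetime}
\bigg(\frac{G_F^\mu}{G_F}\bigg)^2=|1+\eps^L_{21}|^2+|\eps^R_{21}|^2+\sum_{ij\neq21}\big(|\eps^L_{ij}|^2+|\eps^R_{ij}|^2\big).
\end{equation}
The flavor-conserving terms, including the $m_e$-suppressed interference of $\eps^R_{21}$, are discussed in Ref.~\cite{CHM}. Our subject is the last sum.

The tensor $A$ is also antisymmetric under $p\leftrightarrow s$. Hence $a_{ij}=0$ if $i=1$ or $j=2$, and the only flavor-violating entries are
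\begin{equation}
a_{23},\qquad a_{31},\qquad a_{33}.
\end{equation}
For a single flavor structure $Q_{\ell\ell}^{ij12}$ one has $|a_{ij}|\leq|s_{ij}|$, so the exclusions of Ref.~\cite{CHM} hold in that case. In general, these three entries need separate arguments.

\subsection{Tree-level constraints}

\begin{enumerate}
\item \emph{Decays to three charged leptons.} The channels $ij=11$, $13$, $32$, $23$, and $31$ have the charged partners listed in Table~\ref{tabLFV}. For massless final states, different helicity amplitudes do not interfere, so other operators cannot cancel them~\cite{FMN}. This gives
\begin{equation}
\text{Br}\geq B\,\big(k|s_{ij}|^2+|\eps^R_{ij}|^2\big).
\end{equation}
Here $B=1$ for the muon and $B>0.17$ for the $\tau$. The factor is $k=2$ if two final leptons are identical and $k=4$ otherwise. From $\text{Br}[\mu\to3e]<10^{-12}$~\cite{SINDRUM}, the amplitudes with $ij=11$ are below $10^{-6}$. All six $\tau\to3\ell$ modes have $\text{Br}<2.7\times10^{-8}$~\cite{Belle}, so
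\begin{equation}
\label{taubound}
|s_{ij}|,\ |\eps^R_{ij}|<4\times10^{-4},\quad ij=13,32,23,31.
\end{equation}
The same limit applies to the other charged-lepton amplitudes in these decays.

\item \emph{Muonium oscillations.} For $ij=12$, define $h_L=s_{12}/2$, $h_R=-v^2C_{ee}^{1212}/2$, and $h=h_L+h_R$. In the magnetic field of the experiment~\cite{Willmann}, the conversion probability is~\cite{Fukuyama,HS}
\begin{align}
{\cal P}&=6.1\times10^{-6}\,|h-1.68\,\eps^R_{12}|^2\notag\\
&\quad+3.4\times10^{-6}\,|h+0.68\,\eps^R_{12}|^2.
\end{align}
This form is positive definite, and ${\cal P}<8.3\times10^{-11}$ implies
\begin{equation}
\label{muonium}
|h|<3.7\times10^{-3},\qquad|\eps^R_{12}|<2.7\times10^{-3}.
\end{equation}
The direction $h_L=-h_R$ is not constrained~\cite{HS}.

\item \emph{Matter effects.} The coefficient $a_{31}$ also multiplies $(\bar\nu_\tau\gamma^\mu P_L\nu_\mu)(\bar e\gamma_\mu P_Le)$. The vector coupling to electrons that enters neutrino propagation is
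\begin{equation}
\eps^e_{\tau\mu}=s_{31}-a_{31}-\tfrac12v^2C_{\ell e}^{3211}.
\end{equation}
The first and last terms obey Eq.~\eqref{taubound}. KM3NeT finds $|\eps^d_{\mu\tau}|\leq5.4\times10^{-3}$ for a complex coupling to down quarks~\cite{KM3NeT}. The Earth contains about $3.1$ down quarks per electron, so $|\eps^e_{\tau\mu}|\leq0.0168$ and
\begin{equation}
\label{matter}
|\eps^L_{31}|<0.018.
\end{equation}
This inherits the assumptions of Ref.~\cite{KM3NeT}: one nonstandard matter coupling at a time, and a standard atmospheric flux.
\end{enumerate}

\subsection{Loop constraints}

The channels $ij=22$ and $33$ have no charged partner that is kinematically open, but they feed into $\mu\to e$ conversion. Normalize the vector couplings to nucleons as
\begin{equation}
{\cal L}=-2\sqrt2G_F\,c_N(\bar e\gamma^\mu P_X\mu)(\bar N\gamma_\mu N),
\end{equation}
with $X=L,R$. The two chiralities add incoherently. The rate is $32G_F^2m_\mu^5|V_pc_p+V_nc_n|^2$. For gold, $V_p=0.0974$, $V_n=0.146$, and the capture rate is $13.07\times10^6\,\text{s}^{-1}$~\cite{Kitano}. The limit $7\times10^{-13}$~\cite{SINDRUMII} then becomes
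\begin{equation}
\label{gold}
|0.0974\,c_p+0.146\,c_n|<1.03\times10^{-8}.
\end{equation}

A single number can always be tuned to zero, so an assumption is needed. We expand the amplitude in
\begin{equation}
\lambda=\frac{\ln(M_Z/\Lambda)}{16\pi^2},\qquad
\lambda_f=\frac{\ln(m_f/M_Z)}{16\pi^2},
\end{equation}
with $f=\mu,\tau$. In the spirit of Ref.~\cite{DG}, we require each monomial in these logarithms to satisfy Eq.~\eqref{gold} separately. \emph{Within} each monomial we allow any cancellation among operators. We work at leading-logarithmic accuracy and neglect lepton Yukawa couplings.

\paragraph*{Below the EW scale.}
Consider the operators $(\bar e\gamma^\mu P_X\mu)(\bar f\gamma_\mu P_Yf)$, in the same normalization. Let $w_f$ be the coefficient for $Y\neq X$. Let $u_f$ be the one for $Y=X$, multiplied by $2$ for $f=e,\mu$ to account for identical fields. Then $u_f=2s_{ff}$ for $X=L$, and $w_f=\eps^R_{ff}$ for $X=R$.

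We denote $16\pi^2d/d\ln\mu$ by a dot. Photon exchange gives $\dot u_f=12e^2u_f$ and $\dot w_f=-12e^2w_f$. The photon penguin gives $\dot c_p=-\frac43e^2\sum_f(u_f+w_f)$~\cite{CDPS,JMS}. Integrating down to $m_f$,
\begin{equation}
c_p=-\frac43e^2\sum_f\Big[(u_f+w_f)\lambda_f+6e^2(u_f-w_f)\lambda_f^2\Big].
\end{equation}
The omitted second-order terms are proportional to the sums $u_f+w_f$, which the first-order terms already force to be tiny. With $e^2=0.0917$, $\lambda_\mu=-0.0428$, and $\lambda_\tau=-0.0249$, Eq.~\eqref{gold} gives
\begin{align}
|u_\mu+w_\mu|&<2.1\times10^{-5},&|u_\mu-w_\mu|&<8.6\times10^{-4},\notag\\
|u_\tau+w_\tau|&<3.5\times10^{-5},&|u_\tau-w_\tau|&<2.6\times10^{-3}.
\label{QEDbounds}
\end{align}
This bounds $s_{22}$, $s_{33}$, $\eps^R_{22}$, and $\eps^R_{33}$. The coefficient $a_{33}$ involves no charged spectator, so it can only be reached through EW running.

\paragraph*{Above the EW scale.}
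Take $X=L$ and define
\begin{equation}
P_1=(\bar\ell_1\gamma^\mu\ell_2)J^Y_\mu,\qquad
P_2=(\bar\ell_1\gamma^\mu\tau^I\ell_2)J^I_\mu.
\end{equation}
Here $J^Y$ is the hypercharge current and $J^I$ is twice the weak isospin current, both including the Higgs doublet. At zero momentum the $W$ and $Z$ field equations set $J^{1,2}=0$ and $J^3=2s_W^2J^\text{em}$, so that $J^Y=c_W^2J^\text{em}$. Therefore
\begin{equation}
\label{project}
\{P_1,P_2\}\to\{c_W^2,-2s_W^2\}\,(\bar e\gamma^\mu P_L\mu)J^\text{em}_\mu.
\end{equation}

The gauge part of the one-loop anomalous dimension $\gamma$~\cite{AJMT} consists of two kinds of terms. Penguins generate $P_1$ and $P_2$ at the rates
\begin{align}
\dot p_1&=\frac43g_1^2\Big[\frac12C^{(1)}_{\phi\ell}+\sum_{\psi\neq\ell}N_\psi y_\psi C_{\ell\psi}^{12kk}-2C_{\ell\ell}^{12kk}-C_{\ell\ell}^{1kk2}\Big],\notag\\
\dot p_2&=g_2^2\Big[\frac13C^{(3)}_{\phi\ell}+2C_{\ell q}^{(3)12kk}+\frac23C_{\ell\ell}^{1kk2}\Big].
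\label{penguin}
\end{align}
The index $k$ is summed, and $N_\psi$ counts the color and isospin components of a fermion with hypercharge $y_\psi$. Gauge-boson exchange acts on the singlet and triplet couplings to a fermion of chirality $\chi=+1$ (left) or $-1$ (right) as
\begin{align}
\dot C^{(1)}&=-6\chi y_\psi g_1^2C^{(1)}+9g_2^2C^{(3)},\notag\\
\dot C^{(3)}&=3g_2^2C^{(1)}-6(g_2^2+y_\psi g_1^2)C^{(3)},
\label{exchange}
\end{align}
where the $g_2$ terms are present only for doublets. It also gives $\dot C^{(3)}_{\phi\ell}=-6g_2^2C^{(3)}_{\phi\ell}$. For leptons, Eqs.~\eqref{Fierz} and~\eqref{exchange} imply that $S$ and $A$ do not mix, with $\dot S=3(g_1^2+g_2^2)S$ and $\dot C_{\ell e}=-6g_1^2C_{\ell e}$. Quark Yukawa couplings do not renormalize $P_{1,2}$, because the currents are conserved.

With all couplings evaluated at $M_Z$, the solution is
\begin{equation}
\label{solution}
C(M_Z)=\Big[1+\lambda\gamma+\frac{\lambda^2}{2}(\gamma^2-\dot\gamma)+\dots\Big]C(\Lambda).
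\end{equation}
Let $u=\sum_fu_f$, $w=\sum_fw_f$, and $z=a_{33}-u/2$. In units of $-2\sqrt2G_F$, Eq.~\eqref{penguin} generates $\alpha_1P_1+\alpha_2P_2$ with
\begin{equation}
\label{alphas}
\alpha_1=-\frac23g_1^2\big[z+2(u+w)\big],\qquad\alpha_2=-\frac13g_2^2z.
\end{equation}
By Eq.~\eqref{project}, the term of order $\lambda$ is $c_p=-\frac43e^2(u+w)\lambda$. It does not contain $a_{33}$, so we go to second order. There we may set $w=-u$, in view of Eq.~\eqref{QEDbounds}.

The leptonic parts of $P_1$ and $P_2$ have the traces $(C_{\ell\ell}^{12kk},C_{\ell\ell}^{1kk2})=(-\frac34,-\frac12)$ and $(\frac12,2)$, respectively. Inserting $P_{1,2}$ into Eqs.~\eqref{penguin} and~\eqref{exchange} gives
\begin{align}
\gamma P_1&=\tfrac{43}{3}g_1^2P_1-\tfrac13g_2^2P_2+N_1,\notag\\
\gamma P_2&=-4g_1^2P_1+\big(\tfrac{23}{3}-6\big)g_2^2P_2+N_2,
\end{align}
where $N_{1,2}$ collect the remaining exchange terms. For a chiral quark with hypercharge $y$ and isospin $T_3$, they contribute to the coefficient of $(\bar e\gamma^\mu P_L\mu)(\bar q\gamma_\mu q)$ as
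\begin{align}
N_1&\to-6\chi y^2g_1^2-6yT_3g_2^2,\notag\\
N_2&\to9\delta_Lg_2^2+12yT_3g_1^2,
\end{align}
with $\delta_L=1$ for doublets and $0$ otherwise. The term $-\dot\gamma$ adds $-\frac{41}{3}g_1^2\alpha_1P_1+\frac{19}{3}g_2^2\alpha_2P_2$.

The coefficient of $\lambda^2/2$ thus has three parts:
\begin{enumerate}
\item The $P_{1,2}$ terms project onto $J^\text{em}$ with coefficient $e^2(\frac43\alpha_1-20\alpha_2)$.
\item The $N_{1,2}$ terms give $z(4\chi y^2g_1^4-3\delta_Lg_2^4)$ for each chiral quark.
\item Exchange among the leptons followed by a penguin gives $-\frac43e^2(\dot u+\dot w)=-4e^2(3g_1^2+g_2^2)u$, times $J^\text{em}$.
\end{enumerate}
Averaging over quark chiralities and summing over valence quarks, we obtain
\begin{align}
c_p&=\frac{\lambda^2}{2}\Big[\Big(\frac{20}{3}e^2g_2^2-\frac89e^2g_1^2-\frac92g_2^4-\frac{11}{6}g_1^4\Big)z\notag\\
&\qquad\quad-4e^2(3g_1^2+g_2^2)u\Big],\notag\\
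c_n&=-\frac{\lambda^2}{2}\Big(\frac92g_2^4+\frac76g_1^4\Big)z.
\label{cpcn}
\end{align}
For $g_1^2=0.128$ and $g_2^2=0.425$, the combination in Eq.~\eqref{gold} equals $-\frac12\lambda^2(0.178\,a_{33}-0.058\,u)$. For $\Lambda\geq1\TeV$ we have $\lambda^2/2\geq1.15\times10^{-4}$. Equation~\eqref{QEDbounds} gives $|u|<1.8\times10^{-3}$, so
\begin{equation}
|a_{33}|<5.1\times10^{-4}+0.33\,|u|<1.1\times10^{-3}.
\end{equation}
No combination of four-lepton operators can therefore hide a sizable amplitude in these two channels, unless different logarithms cancel.

\begin{table}[t]
\centering
\begin{tabular}{clcc}
\hline\hline
$ij$ & Probe & $|\eps^L_{ij}|$ & $|\eps^R_{ij}|$\\
\hline
11 & $\mu\to3e$ & $10^{-6}$ & $10^{-6}$\\
13 & $\tau^-\to e^-e^-\mu^+$ & $4\times10^{-4}$ & $4\times10^{-4}$\\
32 & $\tau^-\to\mu^-\mu^-e^+$ & $4\times10^{-4}$ & $4\times10^{-4}$\\
22 & $\mu\to e$ conversion & $2.3\times10^{-4}$ & $4.5\times10^{-4}$\\
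33 & $\mu\to e$ conversion & $1.8\times10^{-3}$ & $1.4\times10^{-3}$\\
31 & $\tau^-\to\mu^-e^-e^+$, matter & $0.018$ & $4\times10^{-4}$\\
12 & muonium & open & $2.7\times10^{-3}$\\
23 & $\tau^-\to e^-\mu^-\mu^+$ & open & $4\times10^{-4}$\\
\hline\hline
\end{tabular}
\caption{Limits on the amplitudes for $\mu\to e\nu_i\bar\nu_j$ with all four-lepton operators present. ``Open'' means that the listed probe has a blind direction.\label{tabLFV}}
\end{table}

\subsection{The two remaining directions}

Inserting the limits of Table~\ref{tabLFV} into Eq.~\eqref{lifetime} gives our main result,
\begin{align}
\bigg(\frac{G_F^\mu}{G_F}\bigg)^2&=|1+\eps^L_{21}|^2+|\eps^R_{21}|^2+|\eps^L_{12}|^2+|\eps^L_{23}|^2+\Delta,\notag\\
0&\leq\Delta<3.4\times10^{-4}.
\label{main}
\end{align}
The fourteen amplitudes in $\Delta$ shift $G_F^\mu$ by less than $1.7\times10^{-4}$. This is half the uncertainty of $G_F^\text{EW}$ and a fifth of the difference between $G_F^\mu$ and $G_F^\text{CKM}$. Thirteen of them contribute less than $1.5\times10^{-5}$ to $\Delta$, and the rest is due to Eq.~\eqref{matter}. The loop-induced limits account for only $6\times10^{-6}$, so even sizable subleading logarithms would not change the picture.

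Neither of the two explicit flavor-violating terms can be removed. The first, $\eps^L_{12}$, is the direction of Ref.~\cite{HS}. It is limited to about $0.025$ by neutrino appearance at short baseline~\cite{Biggio}. The second is generated by
\begin{equation}
{\cal L}=-2\sqrt2G_Fa_{23}\big(Q_{\ell\ell}^{2312}-Q_{\ell\ell}^{2213}\big)+\text{h.c.}
\end{equation}
Suppressing $\gamma^\mu P_L$ in each current, the operator reads
\begin{align}
Q_{\ell\ell}^{2312}-Q_{\ell\ell}^{2213}&=(\bar\nu_\mu\nu_\tau)(\bar e\mu)+(\bar\nu_e\nu_\mu)(\bar\mu\tau)\notag\\
&\quad-(\bar\nu_\mu\nu_\mu)(\bar e\tau)-(\bar\nu_e\nu_\tau)(\bar\mu\mu).
\end{align}
Three properties follow.
\begin{enumerate}
\item There is no vertex with four charged leptons. Equations~\eqref{project} and~\eqref{alphas} apply with $\mu\to\tau$ and $z=-a_{23}$, so the one-loop logarithms cancel as well. The two-loop amplitudes are of order $\lambda^2|a_{23}|/2$. For $|a_{23}|=0.03$ and $\Lambda$ near $1\TeV$, this is about two orders of magnitude below Eq.~\eqref{taubound}.
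\item There is no flavor-diagonal electron or quark current, and hence no tree-level effect on neutrino propagation in ordinary matter. No $\bar\nu_e$ is produced in $\mu^+$ decay either.
\item The first three terms mediate $\mu\to e\nu\nu$, $\tau\to\mu\nu\nu$, and $\tau\to e\nu\nu$, with equal strength and $V-A$ structure. None interferes with the SM. All three rates are multiplied by the \emph{same} factor $1+|a_{23}|^2$, so the Michel parameters and the universality ratios among these decays are unchanged.
\end{enumerate}
Among the probes considered here, only the comparison of $G_F$ determinations constrains this operator. If the flavor-conserving amplitudes vanish, Eq.~\eqref{FCbound} gives
\begin{equation}
\label{a23}
\big(|\eps^L_{12}|^2+|\eps^L_{23}|^2\big)^{1/2}<0.027,
\end{equation}
compared with $0.030$ in Ref.~\cite{Biggio}. The operator has the right sign to produce a CKM unitarity deficit and can supply up to about $40\%$ of its central value.

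\subsection{Single mediators}

At tree level, $Q_{\ell\ell}$ is generated by four multiplets: a singlet or triplet scalar with unit hypercharge, and a real singlet or triplet vector with zero hypercharge~\cite{deBlas}. Suppose that only one of them is present, coupled to leptons with arbitrary flavor structure.

For $\eps^L_{12}$, the singlet scalar gives $h_L=0$, and both triplets give $h_R=\eps^R_{12}=0$. The singlet vector gives $(\eps^R_{12})^2=4h_Lh_R$. Whenever $h_L\neq0$ we thus have $(h_L-h_R)^2=h^2-(\eps^R_{12})^2$, and Eq.~\eqref{muonium} implies $|\eps^L_{12}|<8.3\times10^{-3}$.

For $a_{23}$, the triplet scalar gives $A=0$. A vector with coupling matrix $g$ gives
\begin{align}
-v^2S^{prst}&=\kappa\,(g_{pr}g_{st}+g_{pt}g_{sr}),\notag\\
-v^2A^{prst}&=n\kappa\,(g_{pr}g_{st}-g_{pt}g_{sr}),
\label{vector}
\end{align}
with $\kappa=v^2/(4M^2)$. Here $n=1$ for the singlet and, by Eq.~\eqref{Fierz}, $n=-3$ for the triplet. Squaring the entries with $prst=2312$ yields the identity
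\begin{equation}
a_{23}^2=n^2\big(s_{23}^2-s_{13}\,s_{3\mu}\big),\qquad s_{3\mu}=-v^2S^{2223}.
\end{equation}
Each amplitude on the right mediates a decay $\tau\to3\ell$ and obeys Eq.~\eqref{taubound}. Hence $|a_{23}|<2\times10^{-3}$.

The singlet scalar, with antisymmetric couplings $f$, gives $S=0$ and $A^{prst}\propto f_{ps}^*f_{rt}$~\cite{Antusch,CKMP}. Therefore $|a_{23}|^2=a_{21}a_\tau$, where $a_{21}\geq0$ and $a_\tau=-v^2A^{3223}\geq0$ are the flavor-conserving shifts of the amplitudes for $\mu\to e\nu\nu$ and $\tau\to\mu\nu\nu$. Equation~\eqref{FCbound} gives $a_{21}<3.5\times10^{-4}$, and the measured $\tau$ rate~\cite{PDG} gives $a_\tau<10^{-2}$. Again $|a_{23}|<2\times10^{-3}$.

For any single multiplet, the two exceptions thus add less than $8\times10^{-5}$ to Eq.~\eqref{main}. This extends the conclusion of Ref.~\cite{CHM} from one operator to one mediator.

The argument does not extend to two mediators. Take a singlet and a triplet vector with equal $\kappa$ and equal $g_{22}$, opposite real $g_{13}=g_{31}$, and no other couplings. Equation~\eqref{vector} gives $s_{23}=0$ and $|a_{23}|=4\kappa|g_{22}g_{13}|$, and no $\tau\to3\ell$ decay occurs at tree level. Near the limit~\eqref{a23} this needs a percent-level relation between the two multiplets. We have not studied the flavor-conserving phenomenology of such a model.

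\section{Conclusions and outlook}

We first extracted the Fermi constant from the current EW fit, Eq.~\eqref{GEW}. It agrees with muon decay, so the two opposite tensions of Ref.~\cite{CHM} have reduced to one. New physics in muon decay alone cannot fully remove that one, because $G_F^\text{EW}$ and $G_F^\text{CKM}$ still differ by $2.1\sigma$.

We then determined which flavor-violating amplitudes can enter $G_F^\mu$ when all four-lepton operators are present together. Fourteen of the sixteen are too small to matter at present precision, Eq.~\eqref{main}. For the channels $22$ and $33$ this rests on leading logarithms and on the absence of cancellations between them. For $\eps^L_{31}$ it rests on the assumptions of the atmospheric-neutrino analysis. The other two amplitudes can saturate the limit from $G_F$, so the exclusion of flavor-violating operators in Ref.~\cite{CHM} does not hold in general. It does hold for any single tree-level mediator.

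The bound on $\Delta$ would improve most from better limits on $\mu$--$\tau$ matter effects. For $a_{23}$, a direct test is possible at the $Z$ pole, where the two penguins no longer cancel. The Higgs parts of $P_{1,2}$ give a $Ze\tau$ coupling of size $|\lambda a_{23}|(g_1^2+g_2^2)/3$, in the normalization where the SM coupling is $T_3-Qs_W^2$. For $\Lambda=1\TeV$ the leading logarithm corresponds to
\begin{equation}
\text{Br}[Z\to e^\pm\tau^\mp]\simeq4\times10^{-6}\,|a_{23}|^2.
\end{equation}
This reaches $3\times10^{-9}$ at the limit~\eqref{a23}, comparable to the projected FCC-ee sensitivity~\cite{Dam}. Until such data exist, progress on this form of lepton flavor violation depends on better independent determinations of $G_F$.

\end{document}
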